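\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf The convergence condition without cofiniteness: Deligne's categories and a non-rigid vertex tensor category}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\newtheorem{nota}[rema]{Notation}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
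\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\ch}{\mathrm{ch}\,}

\begin{document}
\maketitle

\begin{abstract}
We show that the hypotheses of logarithmic tensor category theory do not imply rigidity. We construct a finitely generated, simple, self-contragredient vertex operator algebra with a semisimple module category that satisfies all of these hypotheses, in which no simple object except the unit has a dual. The same argument proves the convergence of products and iterates of logarithmic intertwining operators for a family of modules of $\mathcal{W}_{1+\infty}$ that are not $C_1$-cofinite, at every central charge $c$. For $c\notin\Z$ we identify the resulting tensor category with Deligne's category $\mathrm{Rep}(GL_{-c})$.
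\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we ask how much the analytic hypotheses of logarithmic tensor category theory force. Huang, Lepowsky and Zhang introduced the convergence condition for intertwining maps in \cite{HLZ5} and the expansion condition in \cite{HLZ6}. In \cite{HLZ8} they obtained a braided tensor category from these conditions. Their theory leaves rigidity open.

Suppose that the vertex operator algebra $V$ is simple and isomorphic to its contragredient. Then the contragredient of a module is the natural candidate for its dual \cite{ALSW}. As far as we know, it has turned out to be a dual in every case decided so far. Huang proved this for strongly rational $V$ \cite{H1}. Building on work of Etingof and Penneys \cite{EP}, McRae \cite{M2} recently proved that an object $X$ is rigid whenever
\[
\dim\End(X^{\boxtimes n})<n!\qquad\mbox{for some }n.
\]
He deduced rigidity for $C_2$-cofinite $V$. He also deduced it for the category of $C_1$-cofinite modules, whose tensor structure is due to Huang \cite{H2}, when that category is closed under contragredients. Rigidity is known in examples without cofiniteness as well, such as \cite{AW}. One might therefore expect it to follow from convergence and associativity alone. We prove that it does not.

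\medskip\noindent{\bf Main Theorem} {\it For each $c\in(\C\setminus\Z)\cup\{\infty\}$ there is a finitely generated, simple, self-contragredient vertex operator algebra $V^c$ of CFT type, with a semisimple category $\cC^c$ of modules that has the following properties.
\begin{enumerate}
\item $\cC^c$ contains $V^c$ and is closed under contragredients and $P(z)$-tensor products. These tensor products have their universal property among all lower truncated generalized modules.
\item The convergence and expansion conditions hold, and $\cC^c$ is a symmetric tensor category. No simple object other than $V^c$ is $C_1$-cofinite.
\item For $c\in\C\setminus\Z$, $V^c$ is $\mathcal{W}_{1+\infty}$ of central charge $c$, and $\cC^c$ is equivalent as a symmetric tensor category to $\mathrm{Rep}(GL_{-c})$.
\item In $\cC^\infty$, the only objects that have duals are the direct sums of copies of $V^\infty$.
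\end{enumerate}}
\medskip

Each $\cC^c$ contains an object $X$ with $\dim\End(X^{\boxtimes n})=n!$ for all $n$. So the growth condition above is not necessary for rigidity, and it cannot be weakened to a non-strict inequality, even for module categories of vertex operator algebras.

The result has limits. The algebra $V^\infty$ is not strongly finitely generated, and we do not decide whether rigidity can fail for a strongly finitely generated algebra. Nor do we decide whether $C_1$-cofinite modules are always closed under contragredients when $V$ is simple and self-contragredient.

Section 1 constructs the algebras and modules. Section 2 computes tensor products and proves convergence, for every $c$. Section 3 proves complete reducibility, and Section 4 decides rigidity.

\paragraph{Earlier work}
The algebra $\mathcal{W}_{1+\infty}$, and the passage from differential operators to infinite matrices used in Section 3, come from \cite{KR1} and \cite{FKRW}. At integral central charge, the simple quotient is related to finite-dimensional general linear groups by dual pairs \cite{FKRW,KR2,W}; see \cite{M1} for the corresponding tensor structures of compact orbifolds. Part 3 of the Main Theorem interpolates this relation, in the spirit of \cite{D} and \cite{E}. The algebra $V^\infty$ is a Takiff algebra, or Galilean contraction, a well-known construction (see \cite{RR}). For the Virasoro algebra this construction gives $W(2,2)$, whose category studied in \cite{APRY} is rigid. That abstract tensor categories need some growth hypothesis for rigidity is pointed out in \cite{EP}. What we add is a realization of this failure by intertwining operators.

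\section{The vertex algebras attached to diagrams and their multilinear modules}

In this section we construct the vertex operator algebra $V$ and a family of $V$-modules. We place the modules inside larger vertex algebras, so that intertwining operators among them come with the construction.

\begin{nota}
{\rm Let $H=\C[s,s^{-1}]$, $H_+=\C[s]$ and $H_-=s^{-1}\C[s^{-1}]$, with projections $P_\pm$. Let $\m$ be the algebra of operators on $H$ whose matrices in the basis $\{s^j\}$ have finitely many nonzero diagonals. Write $D^*$ for the adjoint of $D\in\m$ with respect to the form $\Res_s fg$. We have
\[
\m=\n^-\oplus\lv\oplus\n^+,\qquad \n^-=P_-\m P_+,\quad \n^+=P_+\m P_-,
\]
where $\lv$ consists of the operators preserving both $H_+$ and $H_-$. The elements of $\n^\pm$ are finite matrices. Put $\p=\lv\oplus\n^+$.

Let $\partial=d/ds$, and let $\D\subset\m$ be the span of the operators $s^n\partial^k$ with $n\in\Z$ and $k\in\N$. Let $\D_+$ and $\D_-$ be the subalgebras spanned by those with $n\ge0$ and $n<0$, respectively.}
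\end{nota}

For a polynomial $f$, the operator $s^nf(s\partial)\in\D$ sends $s^j$ to $f(j)s^{j+n}$. Polynomial interpolation therefore gives the first of the equalities
\begin{equation}\label{interp}
\m=\D+\p,\qquad \D\cap\p=\D_+ .
\end{equation}
The second says that a differential operator preserving $\C[s]$ has polynomial coefficients. We use the standard $2$-cocycle
\[
\Psi(D,D')=\tr(P_+DP_-D'P_+)-\tr(P_+D'P_-DP_+)
\]
on $\m$. It vanishes on $\p\times\p$, and $\Psi(s,s^{-1})=1$.

\begin{assum}\label{datum}
Throughout the paper we fix $c\in\C\cup\{\infty\}$. It determines a commutative algebra $R$, a linear form $\tau$ on $R$ and an algebra map $\chi:R\to\C$, as follows.
\begin{enumerate}
\item If $c\in\C$, then $R=\C$, $\tau(1)=c$ and $\chi$ is the identity.
\item If $c=\infty$, then $R=\C[\varepsilon]/(\varepsilon^2)$, $\tau(1)=0$, $\tau(\varepsilon)=1$ and $\chi(\varepsilon)=0$.
\end{enumerate}
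\end{assum}

Let $\widehat\m=(\m\otimes R)\oplus\C\mathbf{k}$, with $\mathbf{k}$ central and
\[
[D\otimes r,D'\otimes r']=[D,D']\otimes rr'+\Psi(D,D')\tau(rr')\mathbf{k}.
\]
We write $D$ for $D\otimes1$. Put $\g=(\D\otimes R)\oplus\C\mathbf{k}$ and $\g_\pm=\D_\pm\otimes R$. The element $\mathbf{k}$ always acts as $1$. For a $\g_+$-module $E$, we write $\Ind E$ for the induced $\g$-module. As a vector space it is $U(\g_-)\otimes E$.

\begin{defi}
{\rm A {\it diagram} is a triple $\Gamma=(A,B,C)$, where $A$ and $B$ are disjoint finite sets and $C\subset A\times B$. The elements of $A\sqcup B$ are its {\it legs}. We call $\Gamma$ {\it free} if $C=\emptyset$.

A {\it matching} of $\Gamma$ is a set $\pi\subset C$ of pairwise disjoint pairs. We write $\Gamma^\pi$ for the free diagram on the legs that $\pi$ does not cover.

The {\it join} of $\Gamma_1=(A_1,B_1,C_1)$ and $\Gamma_2=(A_2,B_2,C_2)$ is
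\[
\Gamma_1*\Gamma_2=\bigl(A_1\sqcup A_2,\;B_1\sqcup B_2,\;C_1\sqcup C_2\sqcup(A_1\times B_2)\sqcup(A_2\times B_1)\bigr).
\]
The join is associative and commutative.}
\end{defi}

For a diagram $\Gamma$, let $\h_\Gamma$ be the Lie algebra consisting of a copy $\beta_a(H)$ of $H$ for each $a\in A$, a copy $\gamma_b(H)$ for each $b\in B$, and a central element $t_{ab}$ for each $(a,b)\in C$. Its only nonzero brackets are
\[
[\beta_a(f),\gamma_b(g)]=(\Res_s fg)\,t_{ab},\qquad (a,b)\in C.
\]
The Lie algebra $\widehat\m$ acts on $\h_\Gamma$ by the derivations
\begin{equation}\label{action}
[D\otimes r,\beta_a(f)]=\chi(r)\beta_a(Df),\qquad [D\otimes r,\gamma_b(g)]=-\chi(r)\gamma_b(D^*g).
\end{equation}
Let $U_\Gamma$ be the module for $\g\ltimes\h_\Gamma$ induced from a vector $\vac$ that is annihilated by $\g_+$, all $\beta_a(H_+)$ and all $\gamma_b(H_+)$. The elements $t_{ab}$ act freely on it. Consider the fields
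\[
J^k_r(x)=\sum_{n\in\Z}(s^n\partial^k\otimes r)x^{-n-1},\quad
\beta_a(x)=\sum_{n\in\Z}\beta_a(s^n)x^{-n-1},\quad
\gamma_b(x)=\sum_{n\in\Z}\gamma_b(s^n)x^{-n-1},
\]
together with the constant fields $t_{ab}$. They are mutually local; for the fields $J^k_r$ this is the computation of \cite{FKRW}. They are translation covariant for the operator $-\partial\in\g$. By the existence theorem \cite[Theorem 5.7.1]{LL}, they make $U_\Gamma$ a vertex algebra. We denote its vertex operator map by $Y$.

The modes of the field $-J^1_1(x)+\frac12\frac{d}{dx}J^0_1(x)$ are
\[
L(n)=-s^{n+1}\partial-\tfrac{n+1}{2}s^n .
\]
They satisfy the Virasoro relations with central charge $\tau(1)$, and $L(-1)=-\partial$. The operator $s^n\partial^k\otimes r$ has weight $k-n$. The operators $\beta_a(s^n)$ and $\gamma_b(s^n)$ have weight $-n-\frac12$, and $t_{ab}$ has weight $0$.

Grade $U_\Gamma$ by $\N^{A\sqcup B}$, so that $\g$ has degree $0$, each of $\beta_a$ and $\gamma_b$ has degree one in its own leg, and $t_{ab}$ has degree one in both $a$ and $b$.

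\begin{defi}
{\rm We write $V=V^c$ for the component of $U_\Gamma$ of degree $0$, which does not depend on $\Gamma$. We write $M(\Gamma)$ for the component of degree $(1,\dots,1)$, and we put $E(\Gamma)=M(\Gamma)\cap U(\h_\Gamma)\vac$.}
\end{defi}

Thus $V=\Ind\C$ is a vertex operator algebra of CFT type. For $c\in\C$ it is the universal algebra $\mathcal{W}_{1+\infty}$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
M(\Gamma)=\Ind E(\Gamma).
\]
This is a $V$-module with weights in $\frac12\N$ and finite-dimensional weight spaces. Every $V$-module is a $\g$-module, and a $\g$-map between $V$-modules is a $V$-map, because the fields $J^k_r$ generate $V$.

\begin{rema}\label{Vprops}
{\rm The commutator $[s^n\partial^2,s^m\partial^k]$ equals $(2m-kn)s^{n+m-1}\partial^{k+1}$ plus terms of lower order. Hence the fields $J^k_r$ with $k\le2$ generate $V$. The graded dimension of $V$ is $\prod_{n\ge1}(1-q^n)^{-n\dim R}$, which converges for $|q|<1$.

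The algebra $V^\infty$ has central charge $0$. The superscript records that it is the contraction of $V^c\otimes V^{-c}$ as $c\to\infty$, with generating fields $J\otimes1+1\otimes J$ and $(J\otimes1-1\otimes J)/2c$.}
\end{rema}

Let $\beta_a^-(u)$ and $\gamma_b^-(u)$ be the regular parts of the fields $\beta_a(u)$ and $\gamma_b(u)$. Take one variable $u_i$ for each leg $i$. For a matching $\pi$, put
\[
e^\pi(u)=\prod_{(a,b)\in\pi}t_{ab}\prod_{a\notin\pi}\beta^-_a(u_a)\prod_{b\notin\pi}\gamma^-_b(u_b)\,\vac ,
\]
where $i\notin\pi$ means that $\pi$ does not cover $i$. The coefficients of the series $e^\pi(u)$, over all $\pi$, form a basis of $E(\Gamma)$.

An element of $\g_+$ changes a creation operator into a sum of creation and annihilation operators, and an annihilation operator can only enlarge $\pi$. Ordering the matchings by decreasing size and inducing, we obtain:

\begin{lemma}\label{filt}
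The module $M(\Gamma)$ has a finite filtration whose quotients are the modules $M(\Gamma^\pi)$, one for each matching $\pi$ of $\Gamma$. \hfill$\square$
\end{lemma}

We shall need a description of the functions that occur in Wick's formula. Take one variable $p_i$ for each leg, and put $\Delta_C=\prod_{(a,b)\in C}(p_a-p_b)$. Define
\begin{equation}\label{Rdef}
\Rat(\Gamma)=\sum_\pi\;\prod_{(a,b)\in\pi}(p_a-p_b)^{-1}\cdot\C[p_i: i\notin\pi],
\end{equation}
where the sum is over the matchings of $\Gamma$.

\begin{lemma}\label{residues}
The sum (\ref{Rdef}) is direct. A function $f\in\Delta_C^{-1}\C[p]$ lies in $\Rat(\Gamma)$ if and only if, for every $(a,b)\in C$, the residue $((p_a-p_b)f)|_{p_a=p_b}$ is independent of the common value of $p_a$ and $p_b$.
\end{lemma}
\pf Given a linear relation among the summands, choose $\pi$ maximal among the matchings with a nonzero term. Taking residues along all the pairs of $\pi$ isolates the polynomial factor of that term, which must then vanish. So the sum is direct.

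The elements of $\Rat(\Gamma)$ clearly have the stated property. For the converse we use induction on $|A|$, the case $A=\emptyset$ being trivial. Fix $a_0\in A$, and let $\rho_b$ be the residue of $f$ along $(a_0,b)\in C$. Since $\rho_b$ involves neither $p_{a_0}$ nor $p_b$, its denominator contains only factors of $\Delta_C$ indexed by pairs disjoint from $\{a_0,b\}$. Residues along disjoint pairs commute, so $\rho_b$ has the stated property for the diagram with $a_0$ and $b$ deleted. By induction, $\rho_b/(p_{a_0}-p_b)\in\Rat(\Gamma)$.

The difference $f-\sum_b\rho_b/(p_{a_0}-p_b)$ has the stated property and is a polynomial in $p_{a_0}$. Its coefficients have the stated property for the diagram with $a_0$ deleted, and induction applies again. \epfv

Now let $\Gamma=\Gamma_1*\Gamma_2$. The modules $M(\Gamma_1)$ and $M(\Gamma_2)$ are homogeneous components of $U_\Gamma$, so $Y$ restricts to an intertwining operator
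\begin{equation}\label{canon}
Y(\cdot,x):M(\Gamma_1)\otimes M(\Gamma_2)\to M(\Gamma_1*\Gamma_2)((x)).
\end{equation}
We make the substitution
\begin{equation}\label{subst}
p_i=x+u_i\ \mbox{ for the legs of }\Gamma_1,\qquad p_i=u_i\ \mbox{ for the legs of }\Gamma_2,
\end{equation}
and we always expand in nonnegative powers of the $u_i$. Wick's formula reads
\begin{equation}\label{wick}
Y(e^{\pi_1}(u),x)e^{\pi_2}(u)=\sum_\pi\;\prod_{(a,b)\in\pi\setminus(\pi_1\cup\pi_2)}(p_a-p_b)^{-1}\;e^\pi(p).
\end{equation}
Here $\pi$ runs over the matchings of $\Gamma$ with $\pi\cap C_1=\pi_1$ and $\pi\cap C_2=\pi_2$.

\begin{lemma}\label{span}
The coefficients of the series (\ref{wick}), over all $\pi_1$ and $\pi_2$, span $E(\Gamma)$. In particular, the coefficients of (\ref{canon}) generate $M(\Gamma)$. If $\Gamma_1$ and $\Gamma_2$ are free, then pairing (\ref{wick}) with the graded dual of $E(\Gamma)$ gives exactly the expansions of the elements of $\Rat(\Gamma)$.
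\end{lemma}
\pf Suppose that a homogeneous functional on $E(\Gamma)$ annihilates all these coefficients. Since (\ref{Rdef}) is direct, it annihilates every $e^\pi(p)$, so it is zero. The last statement holds because the coefficients of the $e^\pi(p)$ form a basis. \epfv

\section{$P(z)$-tensor products and the convergence condition for intertwining maps}

Our goal in this section is to show that every logarithmic intertwining operator out of two of our modules factors through (\ref{canon}). Convergence and associativity will then follow from the corresponding properties of the vertex algebras $U_\Gamma$.

The differential equations used in \cite{H2} come from $C_1$-cofiniteness, which is not available here (Remark \ref{notC1}). We obtain equations instead from differential operators that vanish at all the insertion points but one.

We call a generalized module $W=\coprod_{h\in\C}W_{[h]}$ {\it lower truncated} if, for each $h$, we have $W_{[h-m]}=0$ for all sufficiently large integers $m$. Its weight spaces need not be finite dimensional, and $L(0)$ need not be semisimple.

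\begin{propo}\label{rational}
Let $\Gamma_1$ and $\Gamma_2$ be free diagrams, let $\Gamma=\Gamma_1*\Gamma_2$, and let $e_i\in E(\Gamma_i)[[u]]$ be the series $e^\emptyset(u)$ of $\Gamma_i$. Let $W$ be a lower truncated generalized $V$-module, and let $\Y$ be a logarithmic intertwining operator of type $\binom{W}{M(\Gamma_1)\,M(\Gamma_2)}$. Then for every $h\in\C$ and every $w'\in(W_{[h]})^*$, the series
\[
F=\langle w',\Y(e_1,x)e_2\rangle
\]
is the expansion, under (\ref{subst}), of an element of $\Rat(\Gamma)$.
\end{propo}
\pf Write $\Gamma=(A,B,C)$. By the weight formula for logarithmic intertwining operators \cite{HLZ2}, $F$ lies in $x^{h_0}S$ for some $h_0\in\C$, where $S$ is the integral domain $\C[x,x^{-1},\log x][[u]]$.

For $D\in\D$, write $D_p$ for the same differential operator in a variable $p$. By (\ref{action}),
\[
[D,\beta_a(u)]=D^*_u\beta_a(u),\qquad [D,\gamma_b(u)]=-D_u\gamma_b(u).
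\]
The commutator formula for intertwining operators gives
\[
[s^n\partial^k\otimes r,\Y(w,x)]=\Y(((s+x)^n\partial^k\otimes r)w,x)\qquad\mbox{for }n\ge0.
\]
Hence, for $D\in\D_+$,
\begin{equation}\label{ward}
(D\otimes r)\,\Y(e_1,x)e_2=\chi(r)\,\Theta_D\,\Y(e_1,x)e_2,\qquad
\Theta_D=\sum_{a\in A}D^*_{p_a}-\sum_{b\in B}D_{p_b},
\end{equation}
where $\partial/\partial p_i$ means $\partial/\partial u_i$.

Choose $N$ such that $W_{[h-m]}=0$ for all integers $m\ge N$. By (\ref{ward}), $\Theta_DF=0$ whenever all the homogeneous components of $D\in\D_+$ have weight at least $N$. Fix a positive integer $K\ge N+|A|+|B|$ and a leg $a_0\in A$. Introduce parameters $\sigma_i$, and put
\[
f(s)=\prod_{a\ne a_0}(s-\sigma_a),\qquad g(s)=\prod_{b\in B}(s-\sigma_b),\qquad D=g\,(-\partial)^Kf .
\]
Then $D^*=f\,\partial^Kg$. All the components of $D$ have weight at least $N$, so $\Theta_DF=0$ identically in the $\sigma_i$.

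Carry out the differentiations in this identity, and then put $\sigma_i=p_i$. The term indexed by $a\neq a_0$ vanishes because of its left factor $f(p_a)$. The term indexed by $b$ vanishes because of its left factor $g(p_b)$. What remains is
\[
\prod_{a\ne a_0}(p_{a_0}-p_a)\cdot\Bigl(\frac{\partial}{\partial u_{a_0}}\Bigr)^{K}\Bigl(\prod_{b\in B}(p_{a_0}-p_b)\,F\Bigr)=0 .
\]
Since $S$ is a domain, the series $G=\Delta_{A\times B}F$ has degree less than $K$ in $u_{a_0}$. Exchanging the roles of $A$ and $B$, and of $D$ and $D^*$, gives the same bound in each $u_b$. Thus $G$ is a polynomial in the $p_i$ with coefficients in $x^{h_0}\C[x,x^{-1},\log x]$.

The operator $\partial/\partial x-\sum_i\partial/\partial u_i$, with the sum taken over the legs of $\Gamma_1$, annihilates every $p_j$. It annihilates $F$ by the $L(-1)$-derivative property. So the coefficients of $G$ are constants, and $G\in\C[p]$.

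If $(a,b)\notin C$, then $a$ and $b$ belong to the same $\Gamma_i$, and $p_a-p_b=u_a-u_b$. In this case $G$ vanishes at $p_a=p_b$, because $F$ is a power series in the $u_i$. We conclude that
\begin{equation}\label{simplepoles}
F\in\Delta_C^{-1}\C[p].
\end{equation}

Finally, take $D=\partial^2$ in (\ref{ward}). It shows that $\Theta_{\partial^2}F$ is the series attached to the homogeneous functional $w'\circ\partial^2$. So $\Theta_{\partial^2}F$ also satisfies (\ref{simplepoles}), and it has no double poles. Write $F=\rho/(p_a-p_b)$ for some $(a,b)\in C$. Since
\[
\Theta_{\partial^2}=(\partial_{p_a}-\partial_{p_b})(\partial_{p_a}+\partial_{p_b})+\mbox{derivatives in the other variables},
\]
the coefficient of $(p_a-p_b)^{-2}$ in $\Theta_{\partial^2}F$ along $p_a=p_b$ is $-2(\partial_{p_a}+\partial_{p_b})\rho|_{p_a=p_b}$. This must vanish, which says that the residue is independent of the common value of $p_a$ and $p_b$. Lemma \ref{residues} now gives $F\in\Rat(\Gamma)$. \epfv

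\begin{theo}\label{universal}
Let $\Gamma_1$ and $\Gamma_2$ be any diagrams, and let $W$ be a lower truncated generalized $V$-module. Every logarithmic intertwining operator $\Y$ of type $\binom{W}{M(\Gamma_1)\,M(\Gamma_2)}$ equals $\varphi\circ Y$ for a unique module map $\varphi:M(\Gamma_1*\Gamma_2)\to W$. Consequently, for every $z\in\C^\times$,
\[
M(\Gamma_1)\boxtimes_{P(z)}M(\Gamma_2)=M(\Gamma_1*\Gamma_2),
\]
with $P(z)$-intertwining map $Y(\cdot,z)$.
\end{theo}
\pf Put $\Gamma=\Gamma_1*\Gamma_2$. Uniqueness follows from Lemma \ref{span}.

Suppose first that $\Gamma_1$ and $\Gamma_2$ are free. Assume that a finite linear combination of the coefficients of $Y(e_1,x)e_2$ vanishes. By Lemma \ref{span}, the same combination of coefficients vanishes for the expansion of every element of $\Rat(\Gamma)$. By Proposition \ref{rational}, it then vanishes for $\Y(e_1,x)e_2$. Since the coefficients of $Y(e_1,x)e_2$ span $E(\Gamma)$, there is a linear map $\varphi:E(\Gamma)\to W$ such that
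\[
\varphi(Y(e_1,x)e_2)=\Y(e_1,x)e_2 .
\]
Both $Y$ and $\Y$ satisfy (\ref{ward}), so $\varphi$ commutes with $\g_+$. It therefore extends to a module map on $M(\Gamma)=\Ind E(\Gamma)$.

The intertwining operator $\Y-\varphi\circ Y$ vanishes on $E(\Gamma_1)\otimes E(\Gamma_2)$. Since $\g_+$ preserves $E(\Gamma_1)$, the commutator formula shows that it vanishes on $E(\Gamma_1)\otimes M(\Gamma_2)$. The iterate formula then shows that it vanishes identically.

In the general case, let $Z\subset W\oplus M(\Gamma)$ be the submodule spanned by the coefficients of $\Y\oplus Y$. Filter $M(\Gamma_1)$ and $M(\Gamma_2)$ as in Lemma \ref{filt}, and order the pairs of filtration steps lexicographically. The coefficients coming from successive pairs span a filtration of $Z$. Each quotient of this filtration is spanned by the coefficients of a logarithmic intertwining operator out of some $M(\Gamma_1^{\pi_1})\otimes M(\Gamma_2^{\pi_2})$. By the free case, it is a quotient of $M(\Gamma_1^{\pi_1}*\Gamma_2^{\pi_2})$. Comparing graded dimensions coefficientwise, we get
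\[
\ch Z\le\sum_{\pi_1,\pi_2}\ch M(\Gamma_1^{\pi_1}*\Gamma_2^{\pi_2})=\ch M(\Gamma).
\]
The equality holds because a matching of $\Gamma$ is uniquely the union of some $\pi_1$, some $\pi_2$ and a matching of $\Gamma_1^{\pi_1}*\Gamma_2^{\pi_2}$.

The projection $Z\to M(\Gamma)$ is surjective by Lemma \ref{span}, so it is an isomorphism. Its inverse, followed by the projection to $W$, is the required $\varphi$.

The last assertion follows from the correspondence between logarithmic intertwining operators and $P(z)$-intertwining maps \cite{HLZ3}. \epfv

\begin{theo}\label{converge}
Let $W_1,\dots,W_n$ be quotients of finite direct sums of modules of the form $M(\Gamma)$. Allow arbitrary lower truncated generalized modules as intermediate modules and as targets.
\begin{enumerate}
\item Every product
\[
\langle w',\Y_1(w_1,z_1)\cdots\Y_{n-1}(w_{n-1},z_{n-1})w_n\rangle,\qquad w_i\in W_i,
\]
of logarithmic intertwining operators converges absolutely for $|z_1|>\cdots>|z_{n-1}|>0$. Its sum is a rational function with poles only at $z_i=0$ and $z_i=z_j$.
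\item Every iterate $\langle w',\Y^1(\Y^2(w_1,z_1-z_2)w_2,z_2)w_3\rangle$ converges absolutely for $|z_2|>|z_1-z_2|>0$, to a rational function of the same kind.
\item Suppose that $W_i=M(\Gamma_i)$. On the region $|z_1|>|z_2|>|z_1-z_2|>0$, every product of two operators equals an iterate with intermediate module $M(\Gamma_1*\Gamma_2)$. Likewise, every iterate equals a product with intermediate module $M(\Gamma_2*\Gamma_3)$.
\end{enumerate}
\end{theo}
\pf By pulling back and using additivity, we may assume that $W_i=M(\Gamma_i)$. Put $\Gamma=\Gamma_1*\cdots*\Gamma_n$.

By Theorem \ref{universal}, $\Y_{n-1}=\varphi\circ Y$. Now $\Y_{n-2}(\cdot,x)\circ\varphi$ is an intertwining operator out of $M(\Gamma_{n-2})\otimes M(\Gamma_{n-1}*\Gamma_n)$, so the theorem applies again. Continuing in this way, we find a module map $\psi$ on $M(\Gamma)$ such that the product equals
\[
\langle w'\circ\psi,\,Y(w_1,z_1)\cdots Y(w_{n-1},z_{n-1})w_n\rangle .
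\]
In the same way, each iterate equals $\langle w'\circ\psi,Y(Y(w_1,z_1-z_2)w_2,z_2)w_3\rangle$ for some module map $\psi$. All three assertions now follow from the rationality and associativity of products and iterates in the vertex algebra $U_\Gamma$ \cite{FHL}. \epfv

\begin{rema}
{\rm Nothing so far has used simplicity or complete reducibility. Theorems \ref{universal} and \ref{converge} hold for every $c$, including the integers.}
\end{rema}

\section{Complete reducibility and contragredient modules}

In this section we decompose the modules $M(\Gamma)$ and find their contragredients. This is where the value of $c$ matters.

\begin{assum}\label{generic}
In the rest of the paper, $c\notin\Z$. The value $c=\infty$ is allowed.
\end{assum}

Following \cite{KR1}, we first replace differential operators by matrices. The algebra $\p$ is stable under $D\mapsto D^*$, so $\p\otimes R$ acts on $E(\Gamma)$ through (\ref{action}). By (\ref{interp}), the $\widehat\m$-module induced from this action restricts to the $\g$-module $M(\Gamma)$. Thus
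\[
M(\Gamma)=U(\n^-\otimes R)\otimes E(\Gamma),
\]
and $\n^-\otimes R$ is abelian.

Fix a vector of $M(\Gamma)$ and a diagonal. A matrix supported on that diagonal annihilates the vector as soon as its entries vanish in a sufficiently large finite window. Indeed, such a matrix commutes with the elements of $\n^-\otimes R$ that occur in the vector, and it annihilates the components in $E(\Gamma)$. By interpolation, every element of $\widehat\m$ acts on any finite set of vectors in the same way as some element of $\g$. Therefore $V$-submodules of these modules are stable under $\widehat\m$, and $V$-module maps between them commute with $\widehat\m$.

Let $\Sing M$ be the space of vectors in $M$ annihilated by $\n^+\otimes R$.

\begin{lemma}\label{sing}
The projection $\Sing M(\Gamma)\to M(\Gamma)/(\n^-\otimes R)M(\Gamma)=E(\Gamma)$ is an isomorphism of graded $\lv\otimes R$-modules.
\end{lemma}
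\pf Write $M=M(\Gamma)$ and $E=E(\Gamma)$. The projection is graded and equivariant, so we need only prove that it is bijective.

{\it The case $c=\infty$.} Let $\{f_i\}$ and $\{e_i\}$ be the matrix units in $\n^-$ and $\n^+$, indexed so that $\Psi(e_i,f_j)=\delta_{ij}$. Then
\[
M=\C[f_i]\otimes\C[\varepsilon f_i]\otimes E .
\]
The space $\varepsilon\p$ commutes with the $\varepsilon f_j$ and annihilates $E$. We also have
\[
[\varepsilon e_i,f_j]=[e_i,\varepsilon f_j]\in\delta_{ij}\mathbf{k}+\varepsilon\lv,\qquad [\varepsilon\lv,\n^-]\subset\varepsilon\n^- .
\]
Hence $\varepsilon e_i$ acts as $\partial/\partial f_i$, plus terms that lower the degree in the $f_j$ by two. Looking at the part of highest degree, we see that the common kernel of the $\varepsilon e_i$ is $\C[\varepsilon f_i]\otimes E$.

On this subspace, $e_i$ acts as $\partial/\partial(\varepsilon f_i)+e_i^E$, where $e_i^E$ is its action on $E$. The operators $e_i^E$ commute with each other, almost all of them annihilate any given vector, and each of them enlarges the matching. So
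\[
T=\sum_i(\varepsilon f_i)\otimes e_i^E
\]
is a well-defined nilpotent operator, and $e_i$ acts as $\exp(-T)\circ\partial/\partial(\varepsilon f_i)\circ\exp(T)$. Thus $\Sing M=\exp(-T)(1\otimes E)$, which projects bijectively onto $E$.

{\it The case $c\in\C\setminus\Z$.} Let $H_N$ be the span of the $s^j$ with $-N\le j<N$, and put $\n^\pm_N=\n^\pm\cap\mathfrak{gl}(H_N)$. Let $E_N\subset E$ be spanned by the basis vectors that involve only such $s^j$, and put $M_N=U(\n^-_N)\otimes E_N$. On finite matrices, $\Psi(D,D')=\tr(P_+[D,D'])$. So the operators $D+c\,\tr(P_+D)$ make $M_N$ a module for $\mathfrak{gl}(H_N)$ in the BGG category $\mathcal{O}$.

The weights of $M_N$ are integral in the coordinates $j<0$ and lie in $c+\Z$ in the coordinates $j\ge0$. Since $c\notin\Z$, their integral Weyl group is the Weyl group of the Levi subalgebra $\lv\cap\mathfrak{gl}(H_N)$. The highest weights of the composition factors of an indecomposable summand $Q$ of $M_N$ lie in one dot orbit of this group \cite[Section 4.9]{Hu}. They therefore take a common value $d$ on the central element $P_+|_{H_N}$ of the Levi subalgebra.

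The algebra $\n^+_N$ raises the eigenvalue of this element by one. It follows that the $d$-eigenspace of $Q$ generates $Q$ and is exactly the kernel of $\n^+_N$ in $Q$. Hence the kernel of $\n^+_N$ in $M_N$ projects bijectively onto $M_N/\n^-_NM_N=E_N$.

Let $\mathfrak{k}\subset\p$ be the space of finite matrices that are strictly triangular with respect to the flag $s^NH_+\subset s^{-N}H_+\subset H$. It annihilates $E_N$. It is normalized by $\mathfrak{gl}(H_N)$, and $\Psi$ vanishes on $\mathfrak{k}\times\mathfrak{gl}(H_N)$. So $\mathfrak{k}$ annihilates $M_N$. Since $\n^+\subset\n^+_N+\mathfrak{k}$, the kernel just considered is $M_N\cap\Sing M$. Taking the union over $N$ finishes the proof. \epfv

Let $H_+^\vee$ be the restricted dual of $H_+$. For a free diagram $\Gamma=(A,B,\emptyset)$, the algebra $\n^+\otimes R$ annihilates $E(\Gamma)$, and as an $\lv$-module
\[
E(\Gamma)\cong H_-^{\otimes A}\otimes(H_+^\vee)^{\otimes B}.
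\]
By Schur--Weyl duality, this is a finite direct sum of the modules
\[
E^{\lambda,\mu}=S_\lambda(H_-)\otimes S_\mu(H_+^\vee),\qquad |\lambda|=|A|,\quad|\mu|=|B|,
\]
where $S_\lambda$ and $S_\mu$ are Schur functors. These $\lv$-modules are simple and pairwise non-isomorphic. Put
\[
M^{\lambda,\mu}=\Ind E^{\lambda,\mu}.
\]
It is a direct summand of $M(\Gamma)$, cut out by an idempotent of the group algebra of $S_A\times S_B$. In particular, $M^{\emptyset,\emptyset}=V$.

\begin{propo}\label{semisimple}
The $V$-modules $M^{\lambda,\mu}$ are simple and pairwise non-isomorphic. For every diagram $\Gamma$,
\[
M(\Gamma)\cong\bigoplus_\pi M(\Gamma^\pi),
\]
where $\pi$ runs over the matchings of $\Gamma$. In particular, $M(\Gamma)$ is a finite direct sum of modules $M^{\lambda,\mu}$.
\end{propo}
\pf By Lemma \ref{sing}, $\Sing M^{\lambda,\mu}=E^{\lambda,\mu}$. The lowest weight space of a nonzero submodule is singular, since $\n^+\otimes R$ lowers weights. So the submodule meets the simple $\lv$-module $E^{\lambda,\mu}$, contains it, and is the whole module. The singular spaces also distinguish the modules from one another.

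As an $\lv\otimes R$-module, $E(\Gamma)=\bigoplus_\pi E(\Gamma^\pi)$. Lemma \ref{sing} identifies this space with $\Sing M(\Gamma)$, and so gives a module map $\bigoplus_\pi M(\Gamma^\pi)\to M(\Gamma)$. This map is surjective, because
\[
M(\Gamma)=\Sing M(\Gamma)+(\n^-\otimes R)M(\Gamma)
\]
and $\n^-\otimes R$ raises weights. The two sides have the same graded dimension, so the map is an isomorphism. \epfv

\begin{defi}
{\rm Let $\cC=\cC^c$ be the category of $V$-modules isomorphic to finite direct sums of the modules $M^{\lambda,\mu}$.}
\end{defi}

Each object of $\cC$ is a direct summand of a finite direct sum of modules $M(\Gamma)$. By Theorem \ref{universal}, Proposition \ref{semisimple} and additivity, $\cC$ is closed under $P(z)$-tensor products.

\begin{propo}\label{contra}
The vertex operator algebra $V$ is simple and self-contragredient, and $\cC$ is closed under contragredients.
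\end{propo}
\pf Simplicity is part of Proposition \ref{semisimple}. We have $V_1=(s^{-1}\otimes R)\vac$. The commutator of $L(1)$ with $s^{-1}$ in $\D$ lies in $\D_+$. Also $\Psi(L(1),s^{-1})=0$, because the operator $L(1)=-s^2\partial-s$ annihilates $s^{-1}\in H$. Hence $L(1)V_1=0$. By \cite{Li}, $V$ has a nonzero invariant bilinear form, which is nondegenerate because $V$ is simple.

Let $S$ be a simple object, cut out of $M(A,B,\emptyset)$ by an idempotent of $\C[S_A\times S_B]$. Let $\Gamma^\dagger$ be a free diagram with $|B|$ legs of the first kind and $|A|$ legs of the second kind. The weight-zero space of $M(\Gamma^\dagger)\boxtimes M(A,B,\emptyset)$ has a basis indexed by the matchings that cover all the legs. The group $S_A\times S_B$ permutes this basis freely, so the idempotent does not annihilate the space.

The only simple object with a nonzero vector of weight zero is $V$. Hence $V$ is a direct summand of $S^\dagger\boxtimes S$ for some simple summand $S^\dagger$ of $M(\Gamma^\dagger)$. We obtain a nonzero intertwining operator of type $\binom{V'}{S^\dagger\,S}$. By the symmetries of intertwining operators \cite{FHL,HLZ2}, it gives a nonzero module map $S^\dagger\to S'$. Both modules are simple, so $S'\cong S^\dagger$. \epfv

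\begin{rema}\label{notC1}
{\rm For a $V$-module $W$, let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $v$ of positive weight. Then $C_1(W)=\g_-W$. Indeed, $V=U(\g_-)\vac$, and the iterate formula shows by induction that $v_{-n}W\subset\g_-W$ for all $n\ge1$ and all $v$ of positive weight. Therefore
\[
M^{\lambda,\mu}/C_1(M^{\lambda,\mu})\cong E^{\lambda,\mu}.
\]
This space is infinite dimensional unless $\lambda=\mu=\emptyset$.}
\end{rema}

\section{The braided tensor category structure and the failure of rigidity}

We now assemble the tensor category and compute the composition on which rigidity depends.

We recall what \cite[Theorem 12.15]{HLZ8} requires of a full category of grading-restricted generalized modules.
\begin{itemize}
\item It contains $V$ and is closed under finite direct sums, images, contragredients and $P(z)$-tensor products.
\item Its objects have real weights and bounded Jordan blocks for $L(0)$.
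\item It satisfies the convergence condition and the expansion condition. Given convergence, the latter is equivalent to the associativity of logarithmic intertwining operators \cite[Section 9]{HLZ6}.
\item Products of three logarithmic intertwining operators converge and extend analytically.
\end{itemize}
Under these hypotheses the category is a braided tensor category with unit $V$.

\begin{theo}\label{category}
The category $\cC$ satisfies these hypotheses, and its braiding is symmetric. Under the identifications $M(\Gamma_1)\boxtimes M(\Gamma_2)=M(\Gamma_1*\Gamma_2)$, the associativity, braiding and unit isomorphisms among the objects $M(\Gamma)$ are identity maps.
\end{theo}
\pf The closure properties were proved in Section 3. The weights lie in $\frac12\N$, and $L(0)$ is semisimple. The analytic conditions are given by Theorem \ref{converge}; its third part passes to direct sums and direct summands.

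The intertwining operator (\ref{canon}) involves only integral powers of $x$, so the parallel transport isomorphisms are identities. The associativity isomorphism is characterized by sending $Y(w_1,z_1)Y(w_2,z_2)w_3$ to $Y(Y(w_1,z_1-z_2)w_2,z_2)w_3$. These elements are equal, by associativity in $U_{\Gamma_1*\Gamma_2*\Gamma_3}$. The braiding is characterized by sending $Y(w_1,x)w_2$ to $e^{xL(-1)}Y(w_2,-x)w_1$, and these are equal by skew-symmetry. The left unit isomorphism is the identity by definition, and the right one is the identity by skew-symmetry. Since every object is a summand of a sum of objects $M(\Gamma)$, the braiding is symmetric. \epfv

Let $X$ and $X^\dagger$ be the simple modules of the diagrams with a single leg, in $A$ and in $B$ respectively. Their lowest weight vectors are $\beta=\beta(s^{-1})\vac$ and $\gamma=\gamma(s^{-1})\vac$. The modules $X\boxtimes X^\dagger$ and $X^\dagger\boxtimes X$ are both the module of the diagram with one pair. By Proposition \ref{semisimple}, this module is the direct sum of a copy of $V$, generated by $t\vac$, and one other simple module. So there are unique module maps
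\[
i:V\to X\boxtimes X^\dagger,\quad i(\vac)=t\vac,\qquad
e:X^\dagger\boxtimes X\to V,\quad e(t\vac)=\vac .
\]
We call them the {\it cup} and the {\it cap}, in either order of the two factors.

Let $\eta\in R$ be the unique element such that $\tau(\eta r)=\chi(r)$ for all $r\in R$. Thus $\eta=1/c$ if $c$ is finite, and $\eta=\varepsilon$ if $c=\infty$.

\begin{propo}\label{zigzag}
The two compositions
\[
X\xrightarrow{\,i\boxtimes1\,}X\boxtimes X^\dagger\boxtimes X\xrightarrow{\,1\boxtimes e\,}X,\qquad
X^\dagger\xrightarrow{\,1\boxtimes i\,}X^\dagger\boxtimes X\boxtimes X^\dagger\xrightarrow{\,e\boxtimes1\,}X^\dagger
\]
are both multiplication by $-\chi(\eta)$. This scalar is $-1/c$ if $c$ is finite, and it is $0$ if $c=\infty$.
\end{propo}
\pf We first compute $e(m)$ for the weight-one vector $m=\gamma(s^{-1})\beta(s^{-1})\vac$. By (\ref{action}),
\[
(s\otimes r)m=-\chi(r)\gamma(1)\beta(s^{-1})\vac=\chi(r)\,t\vac .
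\]
In $V$ we have $(s\otimes r)(s^{-1}\otimes r')\vac=\tau(rr')\vac$. Since $V_1=(s^{-1}\otimes R)\vac$, it follows that
\[
e(m)=(s^{-1}\otimes\eta)\vac .
\]

Number the legs of $X\boxtimes X^\dagger\boxtimes X$ as $1,2,3$, and regard $m$ as a vector on the legs $2$ and $3$. By Theorem \ref{category}, the first arrow sends $\beta$ to
\[
t_{12}\,\beta_3(s^{-1})\vac=\beta_1(1)\,m=\Res_x\,Y(\beta_1(s^{-1})\vac,x)\,m .
\]
The second arrow, which includes the right unit isomorphism, sends this vector to
\[
\Res_x\,e^{xL(-1)}Y(e(m),-x)\beta=\Res_x\,e^{xL(-1)}\sum_{n\in\Z}(s^n\otimes\eta)\beta\,(-x)^{-n-1}.
\]
The terms with $n\ge1$ vanish, and those with $n\le-1$ are regular in $x$. The term with $n=0$ contributes $-\chi(\eta)\beta$.

For the second composition we use the symmetry of the braiding and repeat the computation with $\beta$ and $\gamma$ exchanged. Two signs change: $[\gamma(1),\beta(s^{-1})]=-t$, and $1\otimes\eta$ acts on $\gamma$ as $-\chi(\eta)$. So the scalar is the same. \epfv

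By a {\it word} we mean a tensor product of copies of $X$ and $X^\dagger$. A word is the module of a diagram with $C=A\times B$. By Proposition \ref{semisimple}, $M^{\lambda,\mu}$ occurs in the word with $|\lambda|$ factors $X$ and $|\mu|$ factors $X^\dagger$. It occurs in no word with fewer factors $X$.

For a word $P$, the space $\Hom(V,P)$ is the weight-zero space of $P$. It has a basis $\{i^\pi\}$ indexed by the matchings $\pi$ that cover all the legs, where $i^\pi$ is the corresponding product of cups. We write $e^\pi:P\to V$ for the corresponding product of caps.

\begin{theo}\label{deligne}
For $c\in\C\setminus\Z$, the category $\cC^c$ is rigid. It is equivalent as a symmetric tensor category to $\mathrm{Rep}(GL_{-c})$, with $X$ corresponding to the standard object.
\end{theo}
\pf By Proposition \ref{zigzag}, the maps $e$ and $-c\,i$ make $X^\dagger$ a dual of $X$. Since the braiding fixes $t\vac$, the dimension of $X$ is $-c$.

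We use the following facts from \cite[Section 10]{D}. The category $\mathrm{Rep}(GL_d)$ is the universal Karoubian symmetric tensor category generated by a dualizable object of dimension $d$. It is semisimple for $d\notin\Z$. The space of morphisms from the unit to a word with $a$ standard factors and $b$ dual factors has dimension $\delta_{ab}\,a!$.

The universal property gives a symmetric tensor functor $\mathrm{Rep}(GL_{-c})\to\cC^c$ sending the standard object to $X$. It is faithful, because the source is semisimple and rigid, so that the unit is a summand of the product of any simple object with its dual.

In $\cC^c$, the space $\Hom(V,P)$ also has dimension $\delta_{ab}\,a!$, by the basis above. By duality, the morphism spaces between any two words have the same dimension in the two categories. So the functor is full. It is essentially surjective because every simple object of $\cC^c$ is a summand of a word. \epfv

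\begin{theo}\label{nonrigid}
An object of $\cC^\infty$ has a dual if and only if it is a direct sum of copies of $V^\infty$.
\end{theo}
\pf By Proposition \ref{zigzag}, a composition of cups, caps and braidings is zero whenever some cap and some cup in it share exactly one leg. If $\pi\ne\pi'$ cover all the legs of a word $P$, then $e^\pi\circ i^{\pi'}$ is such a composition. Hence $e^\pi\circ i^{\pi'}=\delta_{\pi,\pi'}$. By semisimplicity, $\dim\Hom(P,V)=\dim\Hom(V,P)$. So the $e^\pi$ form a basis of $\Hom(P,V)$.

Direct sums of copies of the unit have duals, and a direct summand of an object with a dual has a dual. It therefore suffices to show that $S=M^{\lambda,\mu}$ has no dual when $|\lambda|+|\mu|>0$.

Suppose that $S^*$ is a dual of $S$. Realize $S$ as a summand of the word $P$ with $|\lambda|$ factors $X$ and $|\mu|$ factors $X^\dagger$. Realize $S^*$ as a summand of a finite direct sum of words $Q$. Extend the evaluation and the coevaluation by zero, and expand them in the bases above. Then the identity of $S$ is a linear combination of compositions
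\[
S\hookrightarrow P\xrightarrow{\,i^{\pi'}\boxtimes1\,}P\boxtimes Q\boxtimes P\xrightarrow{\,1\boxtimes e^\pi\,}P\twoheadrightarrow S .
\]

Fix a leg of the incoming copy of $P$, and consider the cap of $e^\pi$ that contains it. Suppose first that this cap joins it to another leg of the same copy of $P$. Then the composition factors through a map from $S$ to a word with $|\lambda|-1$ factors $X$, and every such map is zero.

Otherwise the cap joins it to a leg of $Q$. That leg belongs to a cup of $i^{\pi'}$, and this cup contains no leg of the incoming copy of $P$. So the cap and the cup share exactly one leg, and the composition is again zero.

Thus the identity of $S$ is zero, which is a contradiction. \epfv

The Main Theorem follows from Remarks \ref{Vprops} and \ref{notC1}, Proposition \ref{contra}, and Theorems \ref{universal}, \ref{category}, \ref{deligne} and \ref{nonrigid}.

\begin{rema}
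{\rm In every $\cC^c$, the object $X^{\boxtimes n}$ is the module of a free diagram. By Schur--Weyl duality and Proposition \ref{semisimple},
\[
\End(X^{\boxtimes n})=\C[S_n],\qquad \dim\Hom\bigl((X^\dagger)^{\boxtimes n}\boxtimes X^{\boxtimes n},V\bigr)=n! .
\]
So both growth conditions of \cite[Theorem 1.1]{M2} fail for $X$ by the smallest possible margin. The proof of Proposition \ref{contra} shows that $V$ is a direct summand of $S'\boxtimes S$ for every simple object $S$. Hence every simple object of $\cC^\infty$ is non-negligible in the sense of \cite{EP}.}
\end{rema}

\begin{rema}
{\rm By Proposition \ref{semisimple} and Theorem \ref{universal}, all the categories $\cC^c$ have the same fusion rules. By Theorem \ref{converge}, all their correlation functions of products and iterates are rational. Rigidity is therefore not determined by the fusion rules together with the monodromy being trivial. In this family it is decided by the single number $\chi(\eta)$, the zero-mode eigenvalue on $X$ of the weight-one field that occurs in the vacuum channel of $X^\dagger\boxtimes X$.}
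\end{rema}

\end{document}
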